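\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{informal}{Informal Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\VS}{\mathrm{VS}}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\Mar}{\mathrm{Mar}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\room}{\mathrm{room}}
\newcommand{\MM}{\mathcal{M}}

\title{Approximating the Broker's Profit in Multi-dimensional\\
Two-sided Markets via Simple Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a broker who buys goods from strategic sellers and resells them to
strategic buyers, when agents on both sides have private values for many goods.
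Earlier constant-factor approximations to the optimal profit assume that each
seller holds a single item, or that the designer observes the costs. We remove
this restriction. For any number of buyers, sellers and goods, with independent
values and costs and an arbitrary matroid constraint for every agent, a two-part
tariff on one side combined with take-it-or-leave-it offers to the other earns a
constant fraction of the profit of the best Bayesian Incentive Compatible (BIC)
and Individually Rational (IR) mechanism. For one additive buyer and one additive
seller, the factor is $31$. The analysis adapts the two-sided duality of Brustle,
Cai, Wu and Zhao~\cite{BCWZ} from gains from trade to profit, and from
single-dimensional to multi-dimensional agents.
\end{abstract}

\section{Introduction}

Revenue maximization with many items is well understood up to constant factors
when the designer owns the items. Optimal auctions are complicated, but if values
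are independent across items, then posted prices and entry fees are approximately
optimal~\cite{CHMS,BILW,Yao,CDW,CM,CZ17}. Many designers own nothing, however. A
wholesaler, a freight platform or an ad exchange must first obtain the goods from
sellers whose costs are private. Such a \emph{broker} keeps the difference
between what the buyers pay and what the sellers receive.

Myerson and Satterthwaite~\cite{MS} found the broker's optimal mechanism for one
buyer, one seller and one good: trade when the virtual value exceeds the virtual
cost. Later work allows multi-dimensional buyers but gives each seller a single
item~\cite{JW,CLL}. Under this assumption, the broker can replace each cost by a
virtual cost and solve a one-sided problem. That reduction fails for a seller
with several goods. Virtual costs no longer determine what she must be paid, and
she can withhold one good to steer demand toward another.

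This leaves a basic question. \emph{Are simple mechanisms approximately optimal
for a broker when both sides of the market are multi-dimensional?} To our
knowledge, no constant factor was known even for one additive buyer and one
additive seller.

\subsection{Our Results and Techniques}

We answer the question affirmatively for matroid-constrained agents. There are
three contributions.
\begin{enumerate}
\item We bound the optimal profit by a single-dimensional benchmark and two
one-sided benchmarks, one for each side of the market.
\item We derive a $31$-approximation for one additive buyer and one additive
seller.
\item We derive a constant-factor approximation for any number of agents, each
with her own matroid constraint. This includes additive, unit-demand and
capacity-constrained agents on both sides.
\end{enumerate}

With one agent on each side, we use the following mechanisms.
\begin{itemize}
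\item \textbf{Separate Brokerage}: Run the Myerson--Satterthwaite broker
mechanism on each good.
\item \textbf{Buyer-Offering with an Entry Fee}: The buyer may pay a fixed fee
for the right to make one take-it-or-leave-it offer per good. The broker keeps
only the fee.
\item \textbf{Seller-Offering with an Entry Fee}: The same right is sold to the
seller instead.
\end{itemize}

\begin{informal}
With one additive buyer, one additive seller and independent values and costs,
the best of these three mechanisms earns at least $1/31$ of the optimal profit.
\end{informal}

In larger markets, offers compete for capacity, so the broker also charges for
them.
\begin{itemize}
\item \textbf{Buyer-Offering Tariff Mechanism}: Buyers arrive one at a time. Each
leaves or pays a fixed entry fee, and then buys offers from posted menus while
capacity lasts. The broker forwards a random subset of the offers. Each seller is
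approached once and accepts her favorite feasible subset.
\item \textbf{Seller-Offering Tariff Mechanism}: The two sides exchange roles.
\end{itemize}

\begin{informal}
With any number of agents and goods, independent values and costs, and a matroid
constraint for each agent, a fair coin flip between a buyer-offering and a
seller-offering tariff mechanism earns a constant fraction of the optimal profit.
\end{informal}

Both directions are needed. If all costs are zero, a seller-offering mechanism
earns no more from an additive buyer than item pricing does. Item pricing can
lose a factor $\Omega(\log m)$ with $m$ goods~\cite{HN}. The other direction is
symmetric.

Our starting point is the idea of Brustle, Cai, Wu and Zhao~\cite{BCWZ}. They
place mirror-image dual flows on the two sides and regroup the resulting bound as
\[
(\text{value}-\text{virtual cost})+(\text{virtual value}-\text{cost}).
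\]
Each bracket is what one side earns when it makes the offers. We give every agent
a flow along her \emph{favorite} good, the one on which the right to make offers
is worth most to her. The difficult trades are those that are a favorite of
neither party. They enter the dual bound with their full gains from trade. An
efficient mechanism may run a deficit as large as these gains, and entry fees
recover only a fraction of the agents' surplus. We therefore pass to a market
from which the favorite types have been deleted. There we apply a recent
second-best theorem (Theorem~\ref{thm:half}), and then the regrouping above. What
remains is surplus on non-favorite goods, which the broker can charge for.

The second obstacle is implementation. Costs may be huge compared with the gains
from trade, so the broker cannot afford to waste goods. Moreover, each agent's
choices affect the incentives of the other side. We show how to execute
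\emph{exactly} one eighth of any feasible fractional plan of offers, while every
recipient chooses in her own interest. The offering side then faces a one-sided
market with linear utilities.

Our general constant is large (about $7000$), and we have not tried to optimize
it. The menus come from linear programs indexed by pairs of trading partners and
their single-good values. We make no running-time claim for the rationing
probabilities. Arbitrary downward-closed constraints and XOS valuations remain
open.

\subsection{More Related Work}

The closest results are the following. Chen, Li and Li~\cite{CLL} give a
dominant-strategy $8$-approximation to the optimal dominant-strategy profit for
additive buyers and single-item sellers. Jain and Wilkens~\cite{JW} treat one
buyer and single-item sellers. Cai and Zhao~\cite{CZ19} give a $44$-approximation
for matroid-rank buyers when the designer herself observes the costs. Their
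permits are the precedent for our sale of the right to make offers. None of these
papers has incentive constraints for a seller of several goods. In the special
cases they cover, their constants are better than ours. Single-dimensional
brokers are studied in~\cite{DGTZ,NYK}.

A second line of work concerns gains from trade. After~\cite{BCWZ}, constant
fractions of the first best were obtained in bilateral trade~\cite{DMSW} and in
matching markets~\cite{BRTW}. The tight fraction $1/2$ is now known for bilateral
trade~\cite{LQRW}, matching markets~\cite{BLWZ,LQW} and multi-dimensional
markets~\cite{BCWWX}. Explicit multi-dimensional mechanisms appear
in~\cite{CGMZ,RTZ}. These results ask only that the broker not lose money, and
they give no guarantee on her profit.

We borrow several one-sided tools. Favorite-item flows are due to Cai, Devanur
and Weinberg~\cite{CDW}, and the core-tail argument to~\cite{LY,BILW,CDW}.
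Ex-ante relaxations and rationing to an exact probability appear in~\cite{Alaei}.
Sequential two-part tariffs for matroid agents are due to Chawla and
Miller~\cite{CM}. Lemma~\ref{lem:room} is a fractional version of the chain
construction of Feldman, Svensson and Zenklusen~\cite{FSZ}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Markets.}
There are $m$ goods. A \emph{slot} is a pair consisting of an agent and a good
that she may trade. A buyer wants one unit at each of her slots, and a seller
holds one unit at each of hers. A set $E$ of \emph{edges} specifies who can trade
with whom. Every edge joins a buyer slot and a seller slot of the same good.
Heterogeneous items are the special case in which each good has one seller.

Each agent $i$ has a loopless matroid $\MM_i$ on her slots, with independence
polytope $P_i$. Let $P=\prod_iP_i$. A \emph{trade} is a matching $M\subseteq E$
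in which the matched slots of every agent are independent in her matroid. An
agent is \emph{additive} if all sets of her slots are independent.

\medskip
\noindent\textbf{Types and Mechanisms.}
The type $t_s$ of a slot $s$ is the buyer's value, or \emph{minus} the seller's
cost. All types are independent, and $t_s$ has finite support $T_s$. A mechanism
maps reports to a random trade and to payments $p_i$ from the agents to the
broker, which may be negative. Agent $i$'s utility is the sum of the types of her
matched slots, minus $p_i$. With this sign convention, the two sides are
symmetric. The \emph{profit} is $\E\sum_ip_i$. We write $\opt$ for the largest
profit of a BIC and interim IR mechanism.

\medskip
\noindent\textbf{Virtual Values.}
For $\theta\in T_s$ let $q_s(\theta)=\Pr[t_s\ge\theta]$. The ironed revenue curve
is
\[
R_s(x)=\max\Big\{\sum_\theta\lambda_\theta q_s(\theta)\,\theta\ :\
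\lambda\ge0,\ \sum_\theta\lambda_\theta\le1,\
\sum_\theta\lambda_\theta q_s(\theta)=x\Big\},\qquad x\in[0,1].
\]
It is concave, and it is linear on each interval
$[\Pr[t_s>\theta],\Pr[t_s\ge\theta]]$. Its slope there is the ironed virtual
value $\varphi_s(\theta)$. For a seller, $-\varphi_s$ is the ironed virtual cost.
We abbreviate $\varphi_s(t_s)$ by $\varphi_s$.

For a nondecreasing function $x:T_s\to[0,1]$, let $\Delta x(\theta)$ be its
increment from the previous support point, starting from $0$. Its \emph{threshold
payment} is $p_x(\theta)=\sum_{\theta'\le\theta}\theta'\Delta x(\theta')$. The
following facts are standard, and Appendix~\ref{app:myerson} proves them.

\begin{lemma}[\cite{Myerson}]\label{lem:myerson}
\begin{enumerate}
\item[(a)] $\varphi_s$ is nondecreasing, and $\varphi_s(\theta)\le\theta$.
\item[(b)] $\E[\varphi_s\ind_{\mathcal E}]\le R_s(\Pr[\mathcal E])$ for every
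event $\mathcal E$.
\item[(c)] The pair $(x,p_x)$ is truthful and IR, and
$\E[p_x]\le\E[\varphi_sx]$. Equality holds if $x$ depends on $t_s$ only through
$\varphi_s$.
\item[(d)] If a pair $(x,p)$ is truthful and IR on an upper set $T'\subseteq T_s$,
then $\E[p\,\ind_{T'}]\le\E[\varphi_sx\,\ind_{T'}]$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Gains from Trade.}
We use one recent result as a black box.

\begin{theorem}[\cite{BLWZ,LQW}; a special case of {\cite[Theorem~1.1]{BCWWX}}]
\label{thm:half}
Consider a market with one good and any bipartite trading graph, in which values
and costs are independent, nonnegative and finitely supported. There is a BIC,
interim IR mechanism with nonnegative expected profit whose expected gains from
trade are at least half of the expected maximum gains from trade of a matching.
\end{theorem}

The sign restriction is immaterial. We can add a large constant to all values and
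costs, and adjust the payments of matched agents by that constant.

\section{Duality}\label{sec:duality}

This section bounds $\opt$ in terms of what each side would gain from making
offers. Fix an \emph{offering side} $X\in\{B,S\}$, the buyers or the sellers, and
call the other side \emph{responding}. We write edges as $(a,b)$, with $a$
offering and $b$ responding.

An \emph{offer} $o=(a,b,\theta)$, where $(a,b)\in E$ and $\theta\in T_b$, invites
$b$ to trade with $a$ and pay $\theta$. If sellers respond, this is a bid of
$-\theta$. The offer is acceptable with probability $q_o=q_b(\theta)$. A
\emph{plan} is a vector $y\ge0$ indexed by offers. Its \emph{load} on a slot $s$,
its \emph{contact probability} at a responding slot $b$, and its \emph{receipts}
are
\[
\ell_s(y)=\sum_{o\ni s}q_oy_o,\qquad
\chi_b(y)=\sum_{o\ni b}y_o,\qquad
c(y)=\sum_oq_oy_o\theta_o .
\]
A plan is \emph{feasible} if $\ell(y)\in P$ and $\chi_b(y)\le1$ for all $b$.

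\emph{Prices} $\pi=(\beta,\rho)\ge0$ consist of a price $\beta_s$ per unit of
load on each slot and a price $\rho_b$ per contact with each responding slot. Put
\[
\pi(y)=\beta\cdot\ell(y)+\rho\cdot\chi(y),\qquad
h(\pi)=\max_{z\in P}\beta\cdot z+\sum_b\rho_b .
\]
Thus $\pi(y)\le h(\pi)$ for every feasible $y$. Let $Y_a$ be the set of plans
that use only offers from $a$ and satisfy $\ell_a\le1$ and $\chi_b\le1$ for all
$b$. The \emph{score} of slot $a$ at type $w$ is
\[
U_a(w)=\max_{y\in Y_a}\{w\,\ell_a(y)+c(y)-\pi(y)\}.
\]
It is nonnegative and nondecreasing in $w$.

Now fix prices $\pi^B$ and $\pi^S$, one for each choice of offering side. Every
slot gets its score from the case in which its own side offers. An agent's
\emph{favorite} is her slot with the highest score $U_s(t_s)$, with ties broken
in a fixed order. Define
\[
\NF^X=\sum_{a\text{ on side }X}\E\big[U_a(t_a)\,\ind[a\text{ is not a favorite}]\big],
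\qquad
\VS=\E\max_{\text{trades }M}\sum_{(a,b)\in M}(\varphi_a+\varphi_b).
\]

\begin{theorem}\label{thm:dual}
For all prices $\pi^B$ and $\pi^S$,
\[
\opt\le\VS+3\sum_{X\in\{B,S\}}\big(h(\pi^X)+\NF^X\big).
\]
\end{theorem}

\subsection{The Flow}

We use the favorite-item flow of~\cite{CDW} on both sides, and derive its
consequence directly. Let $\Phi_s=\varphi_s$ if $s$ is a favorite, and
$\Phi_s=t_s$ otherwise.

\begin{lemma}\label{lem:flow}
A BIC, interim IR mechanism with trade $M$ has profit at most
$\E\sum_{(a,b)\in M}(\Phi_a+\Phi_b)$.
\end{lemma}

\begin{proof}
Fix an agent, with interim matching probabilities $x_s$ and interim payment $p$.
Fix one of her slots $s$ and the types of her other slots. The values of $t_s$
for which $s$ is her favorite form an upper set. As functions of $t_s$, the pair
$\big(x_s,\ p-\sum_{s'\ne s}t_{s'}x_{s'}\big)$ is truthful and IR on this set. By
Lemma~\ref{lem:myerson}(d),
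\[
\E\big[p\,\ind[s\text{ favorite}]\big]\le
\E\Big[\Big(\varphi_sx_s+\sum_{s'\ne s}t_{s'}x_{s'}\Big)\ind[s\text{ favorite}]\Big].
\]
Sum over slots and agents.
\end{proof}

In a market with one good, every slot is a favorite. There the lemma bounds the
profit by $\E\sum_{(a,b)\in M}(\varphi_a+\varphi_b)$.

\subsection{From Virtual Surplus to Offers}

\begin{lemma}\label{lem:plan}
Let $M$ be a random trade, possibly correlated with the responding types. There
is a feasible plan $y$ with $\ell_s(y)=\Pr[s\text{ is matched}]$ for every slot
$s$, and with $c(y)\ge\E\sum_{(a,b)\in M}\varphi_b$.
\end{lemma}

\begin{proof}
Let $Q_b=\Pr[b\text{ is matched}]$. For each $b$ with $Q_b>0$, take $\lambda^b$
attaining $R_b(Q_b)$ and set
\[
y_{(a,b,\theta)}=\lambda^b_\theta\cdot\Pr[(a,b)\in M]/Q_b .
\]
Then $\chi_b(y)\le1$, and the loads are as claimed. They lie in $P$ because $M$
is always a trade. Finally $c(y)=\sum_bR_b(Q_b)$, so Lemma~\ref{lem:myerson}(b)
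applies.
\end{proof}

Suppose that a plan $y$ has all loads and contact probabilities at most $1$, and
uses only offering slots in a set $N$. Then $y$ is a sum of plans in $Y_a$,
$a\in N$. Hence, for any numbers $w_a$,
\begin{equation}\label{eq:score}
\sum_aw_a\ell_a(y)+c(y)\le\pi(y)+\sum_{a\in N}U_a(w_a).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Apply Lemma~\ref{lem:flow} to an optimal mechanism, and classify the edges of $M$
by their endpoints. The edges in each class form a trade.

\emph{Two favorites.} These edges contribute at most $\VS$.

\emph{One favorite.} Let side $X$ offer, and consider the edges whose offering
endpoint is not a favorite and whose responding endpoint is. Each contributes
$t_a+\varphi_b$. Condition on the offering types. This fixes the set $N$ of
non-favorite offering slots and leaves the law of the responding types unchanged.
By Lemma~\ref{lem:plan} and~\eqref{eq:score}, these edges contribute at most
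$h(\pi^X)+\sum_{a\in N}U_a(t_a)$. The expectation of this bound is
$h(\pi^X)+\NF^X$.

\emph{No favorite.} Each such edge contributes $t_a+t_b$. Let
$\beta=\beta^B+\beta^S$, and take $L>\max_s\max_{t\in T_s}|t-\beta_s|$. Define
\[
t'_s=\begin{cases}t_s-\beta_s&\text{if $s$ is not a favorite,}\\
-L&\text{otherwise.}\end{cases}
\]
Let $W_j$ be the maximum weight of a matching in good $j$ under the weights
$t'_a+t'_b$. The edges with no favorite contribute at most
\begin{equation}\label{eq:nn}
\sum_X\max_{z\in P}\beta^X\cdot z+\sum_j\E W_j .
\end{equation}

Fix $j$ and condition on all types in the other goods. An agent has at most one
slot in good $j$, so the variables $t'_s$ of that good are now independent.
Regard them as the types of a one-good market, with virtual values $\varphi'_s$.
Let $M'$ be the trade of the mechanism that Theorem~\ref{thm:half} provides for
this market. Its profit is nonnegative, so Lemma~\ref{lem:flow} gives
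$\E\sum_{M'}(\varphi'_a+\varphi'_b)\ge0$. As in~\cite{BCWZ}, we add this quantity
to the gains from trade and regroup:
\begin{equation}\label{eq:regroup}
\tfrac12\E W_j\le\E\sum_{(a,b)\in M'}(t'_a+t'_b)
\le\E\sum_{(a,b)\in M'}(t'_a+\varphi'_b)+\E\sum_{(a,b)\in M'}(\varphi'_a+t'_b).
\end{equation}
The last two terms have the same form, one for each offering side.

Consider the term in which $X$ offers, and condition further on the offering
types. Lemma~\ref{lem:plan}, applied in the one-good market, bounds this term by
$\sum_oq'_oy'_o(t'_a+\theta'_o)$ for a plan $y'$ that is feasible there. Delete
every offer with $t'_a=-L$ or $\theta'_o=-L$. This can only increase the sum.
Each remaining offer comes from a non-favorite slot $a$. It has
$\theta'_o=\theta-\beta_b$ for some $\theta\in T_b$, and $q'_o\le q_b(\theta)$.

Replace each such offer by the offer $(a,b,\theta)$ of the original market, with
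weight $y'_oq'_o/q_b(\theta)$. Call the resulting plan $y$. This step preserves
loads and does not increase contact probabilities. By~\eqref{eq:score} and
$\beta\ge\beta^X$, the sum is
\[
\sum_at_a\ell_a(y)+c(y)-\beta\cdot\ell(y)
\le\sum_{b\text{ in good }j}\rho^X_b
+\sum_{\substack{a\text{ in good }j\\ \text{not a favorite}}}U_a(t_a).
\]
Take expectations, substitute into~\eqref{eq:regroup}, and sum over $j$. This
shows that~\eqref{eq:nn} is at most $2\sum_X(h(\pi^X)+\NF^X)$. Adding the three
cases proves the theorem.
\end{proof}

\subsection{Core and Tail}

For a slot $s$ and an agent $i$, define
\[
r_s=\max_{x\ge0}x\Pr[U_s(t_s)\ge x],\qquad
r_i=\sum_{s\in i}r_s,\qquad
C_i=\sum_{s\in i}U_s(t_s)\,\ind[U_s(t_s)\le r_i],\qquad
\mu_i=\E C_i .
\]
Here $s\in i$ means that $s$ is a slot of agent $i$.

\begin{lemma}[after~\cite{BILW,CDW}]\label{lem:core}
We have $\NF^X\le\sum_{i\in X}(r_i+\mu_i)$ and $\mathrm{Var}(C_i)\le2r_i^2$.
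\end{lemma}

\begin{proof}
If $r_i=0$, all of agent $i$'s scores vanish, so assume $r_i>0$. Her scores of at
most $r_i$ contribute at most $\mu_i$. A slot with score $x>r_i$ is a
non-favorite only if another of her slots has score at least $x$. This has
probability at most $r_i/x$. Such scores therefore contribute at most
$r_i\sum_{s\in i}\Pr[U_s>r_i]\le r_i$. By independence,
\[
\mathrm{Var}(C_i)\le\sum_{s\in i}\int_0^{r_i}2x\Pr[U_s\ge x]\,dx\le2r_i^2.\qedhere
\]
\end{proof}

\section{Single Buyer, Single Seller}\label{sec:single}

We begin with one additive agent on each side, where no prices are needed.
Separate Brokerage trades each edge if and only if $\varphi_a+\varphi_b>0$, and
charges threshold payments. By Lemma~\ref{lem:myerson}(c), it is BIC and IR, and
its profit is $\VS$. Let $\Pi^X$ be the best profit obtained by charging side $X$
an entry fee for the right to make the offers. That mechanism is BIC and IR when
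each agent's optimal actions are taken on her behalf.

\begin{theorem}\label{thm:single}
$\opt\le19\,\VS+6\,\Pi^B+6\,\Pi^S$.
\end{theorem}

\begin{proof}
Take $\pi^B=\pi^S=0$. Then $h=0$, and $U_a(t_a)$ is the offering agent's expected
utility from her best offer on that good.

Selling the right to make this one offer, at the best price, is a BIC and IR
mechanism for a one-good market. Its profit is $r_a$. Lemma~\ref{lem:flow} gives
$r_a\le\E(\varphi_a+\varphi_b)^+$, and hence $r_i\le\VS$.

The right to make all the offers is worth at least $C_i$. By Chebyshev's
inequality, the fee $(\mu_i-2r_i)^+$ is accepted with probability at least $1/2$.
Thus $\mu_i\le2\Pi^X+2r_i$. Lemma~\ref{lem:core} gives $\NF^X\le3\VS+2\Pi^X$, and
Theorem~\ref{thm:dual} completes the proof.
\end{proof}

\section{Many Agents with Matroid Constraints}\label{sec:general}

\begin{theorem}\label{thm:main}
In every market of Section~\ref{sec:prelim}, there are a buyer-offering and a
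seller-offering tariff mechanism, both BIC and interim IR, whose profits satisfy
\[
\opt\le3467\,(\Pi^B+\Pi^S).
\]
\end{theorem}

We fix the offering side until the end of the section. The mechanism has three
ingredients. The first is a menu for each edge.

\begin{definition}[Tariff]\label{def:tariff}
A tariff gives each edge $e=(a,b)$ one \emph{entry} for every $t\in T_a$. The
entry consists of a plan $y^e(t)$ that uses only offers on $e$, and a charge
$k_e(t)$. Write $\ell_e(t)$, $\chi_e(t)$ and $c_e(t)$ for the load, contact
probability and receipts of this plan. Put $u_e(t)=t\ell_e(t)-k_e(t)$. We require
the following.
\begin{enumerate}
\item[(T1)] $\ell_e$ and $\chi_e$ are nondecreasing, $\chi_e(t)\le1$, and
$\sum_{e\ni a}\ell_e(t)\le1$.
\item[(T2)] $u_e(t)\ge0$, and $u_e(t)\ge t\ell_e(t')-k_e(t')$ for all $t'\in T_a$.
\item[(T3)] $k_e(t)+c_e(t)\ge0$.
\item[(T4)] The mean plan $\sum_{e=(a,b)}\E\,y^e(t_a)$ is feasible.
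\end{enumerate}
The \emph{margin} of the tariff is $\sum_{e=(a,b)}\E[k_e(t_a)+c_e(t_a)]$.
\end{definition}

The second ingredient tightens a matroid so that every element is likely to find
spare capacity. For a matroid with rank function $\rk'$ and polytope $P'$, and
for a vector $z\ge0$, define
\[
\room_s(z)=\min\{\rk'(T)-z'(T)\ :\ s\in T,\ z'\in P',\ z'\le z\}.
\]
This number lies in $[0,1]$ and is nonincreasing in $z$. If $z'\in P'$ and
$z'\le z$, then $z'+\room_s(z)\ind_s\in P'$.

\begin{lemma}\label{lem:room}
Let $\MM$ be a loopless matroid, and let $0<\kappa<1$. Let $Z\ge0$ be a random
vector such that $\E Z/\kappa$ lies in the polytope of $\MM$. There is a matroid
$\MM'$ on the same ground set, all of whose independent sets are independent in
$\MM$, in which $\E\,\room_s(Z)\ge1-\kappa$ for every $s$.
\end{lemma}

The proof is in Appendix~\ref{app:room}. The third ingredient is proved in
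Section~\ref{sec:transform}.

\begin{theorem}\label{thm:execute}
For every feasible plan $y$, there is a mechanism for the responding side that is
dominant-strategy truthful and ex-post IR, and always outputs a trade. It
executes each offer $o$ with probability exactly $q_oy_o/8$. The responding agent
pays $\theta_o$ when $o$ is executed.
\end{theorem}

Set $\kappa=1/13$ and $\gamma=\kappa/8=1/104$. Given a tariff, let
\[
Z=\kappa\sum_{e=(a,b)}\ell_e(t_a)(\ind_a+\ind_b).
\]
By (T4), $\E Z\in\kappa P$. Apply Lemma~\ref{lem:room} to each agent's matroid
and the restriction of $Z$ to her slots. Let $P'\subseteq P$ be the product of
the resulting polytopes. Call a plan \emph{admissible} if $\ell(y)\in P'$ and
$\chi_b(y)\le1$ for all $b$.

\begin{definition}[Tariff Mechanism]
Fix a tariff and entry fees $F_i\ge0$, and start from the empty plan.
\begin{enumerate}
\item Visit the offering agents in a fixed order. Agent $i$ leaves, or pays $F_i$
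and selects at most one entry on each of her edges. The selected plans,
multiplied by $\kappa$, are added to the current plan, which must remain
admissible. She pays $\gamma$ times the selected charges.
\item Execute the final plan by Theorem~\ref{thm:execute}.
\end{enumerate}
\end{definition}

Execution is exact. So an entry $t'$ on edge $e=(a,b)$ gives the offering agent
expected utility $\gamma(t_a\ell_e(t')-k_e(t'))$, whatever the other offering
agents select. It gives the broker expected profit
$\gamma(k_e(t')+c_e(t'))\ge0$.

In the direct version, the mechanism chooses an optimal selection for the
reported type, and enters if that selection covers the fee. This version is BIC
and interim IR.

Call the entry indexed by the true type $t_a$ the \emph{own entry}. We break ties
as follows. Start from any optimal selection, and replace each entry above the
own entry by the own entry. This preserves admissibility by (T1), and optimality
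by (T2). Then keep switching edges to their own entries as long as some such
switch is admissible. This also preserves optimality, by (T2).

\subsection{Constructing the Tariffs}

\begin{lemma}\label{lem:clear}
There are prices $\pi$ and two tariffs with the following properties. The first
tariff has margin $h(\pi)$. The second satisfies $\sum_{e\ni a}u_e(t)=U_a(t)$ for
every offering slot $a$ and every $t\in T_a$.
\end{lemma}

\begin{proof}
Consider the linear program with variables $y^a(t)\in Y_a$, for all offering
slots $a$ and types $t\in T_a$:
\[
\text{maximize }\sum_a\E\big[t_a\ell_a(y^a(t_a))+c(y^a(t_a))\big]
\quad\text{subject to }\ \bar y:=\sum_a\E\,y^a(t_a)\text{ being feasible.}
\]
Write feasibility as $\ell(\bar y)\le z$, $z\in P$ and $\chi(\bar y)\le1$, and
dualize the two families of inequalities. Strong duality gives prices $\pi$ and
an optimal solution in which each $y^a(t)$ attains $U_a(t)$ and
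$\pi(\bar y)=h(\pi)$.

Fix $a$. For an edge $e=(a,b)$, let $g_e(w)\ge0$ be the maximum of
$w\ell_a(y)+c(y)-\pi(y)$ over plans $y$ on $e$ with $\chi_b(y)\le1$. Dualizing
the constraint $\ell_a\le1$ gives
\[
U_a(t)=\min_{w\le t}\Big\{t-w+\sum_{e\ni a}g_e(w)\Big\}.
\]
The function $\sum_eg_e(w)-w$ is convex and piecewise linear, and it tends to
$\infty$ as $w\to-\infty$. Let $\bar w$ be a minimizer, or $+\infty$ if there is
none. Then $w(t)=\min(t,\bar w)$ attains the minimum above. By complementary
slackness, the part of $y^a(t)$ on each edge $e$ attains $g_e(w(t))$. Moreover,
$\ell_a(y^a(t))=1$ whenever $t>\bar w$.

If $g_e(w)>0$, every plan attaining it has $\chi_b=1$, since otherwise the plan
could be scaled up. We also have the following monotonicity:
\begin{equation}\label{eq:nested}
y\text{ attains }g_e(w),\quad y'\text{ attains }g_e(w'),\quad w<w'
\quad\Longrightarrow\quad
\ell_a(y)\le\ell_a(y'),\quad\chi_b(y)\le\chi_b(y').
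\end{equation}
The first inequality follows by adding the two optimality conditions. For the
second, suppose $y\ne0$. Then $g_e(w')\ge g_e(w)+(w'-w)\ell_a(y)>0$, so
$\chi_b(y')=1$.

In both tariffs, the charge for a plan $y$ is $\pi(y)-c(y)$. This gives (T3), and
makes the margin equal to the price of the mean plan. In both, types below
$\bar w$ keep their plans from the linear program. The two tariffs treat the
other types differently.
\begin{itemize}
\item In the first, all types $t\ge\bar w$ receive the probability-weighted
average of their plans. The mean plan is unchanged, so the margin is $h(\pi)$.
\item In the second, all types $t>\bar w$ receive the probability-weighted
average of their plans, which has load $1$ on $a$. If $\bar w\in T_a$ and higher
types exist, we also change the plan of type $\bar w$ on each edge $e$. If
$g_e(\bar w)=0$, it becomes the empty plan. Otherwise it becomes whichever has
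the smaller load: its original plan on $e$, or the higher types' plan on $e$.
Both of these have contact probability $1$. No mean load or mean contact
probability increases.
\end{itemize}
Both constructions satisfy (T4), and every entry still attains $g_e(w(t))$.
Together with~\eqref{eq:nested}, the constructions therefore give (T1).

For $t\le\bar w$, (T2) holds because the own entry attains $g_e(t)$. For
$t>\bar w$, write the utility of an entry with load $\ell$ and charge $k$ as
$(t-\bar w)\ell+(\bar w\ell-k)$. The own entry maximizes both terms and makes
both nonnegative, so (T2) holds again.

Finally, in the second tariff,
$\sum_eu_e(t)=\sum_eg_e(w(t))+t-w(t)=U_a(t)$.
\end{proof}

From now on, scores are computed with the prices of Lemma~\ref{lem:clear}.

\begin{lemma}\label{lem:margin}
There is a tariff whose margin $\Mar$ is at least each of $h(\pi)$,
$\sum_{i\in X}r_i$ and $\VS/2$.
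\end{lemma}

\begin{proof}
It suffices to find one tariff for each bound, and to take the best. The first
tariff of Lemma~\ref{lem:clear} has margin $h(\pi)$.

For $\sum_ir_i$, start from the second tariff. For each $a$, choose
$\sigma_a\in T_a$ with $U_a(\sigma_a)\Pr[t_a\ge\sigma_a]=r_a$. This is possible
because $U_a$ is nondecreasing. On each edge $e\ni a$, replace the entries below
$\sigma_a$ by the empty plan with charge $0$. Add $u_e(\sigma_a)$ to the charges
of the other entries.

Condition (T2) implies that $u_e$ is nondecreasing. So types $t\ge\sigma_a$ still
prefer their own entries, and lower types gain nothing from any entry. Hence (T2)
survives, as do (T1), (T3) and (T4). The new margin is at least
$\sum_a\Pr[t_a\ge\sigma_a]\sum_{e\ni a}u_e(\sigma_a)=\sum_ar_a$.

For $\VS$, apply Lemma~\ref{lem:clear} to the market in which each offering slot
has type $\varphi_a(t_a)$. Let $\hat\pi$ and $\hat U_a$ be the resulting prices
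and scores. Conditioning on the offering types, Lemma~\ref{lem:plan}
and~\eqref{eq:score} give
\[
\VS\le h(\hat\pi)+\sum_a\E\,\hat U_a(\varphi_a).
\]
Convert each of the two resulting tariffs to the original market. Type $t$
receives the plan of $\varphi_a(t)$, and the charges on edge $e$ become the
threshold payments of $\ell_e$. Conditions (T1) and (T4) are unaffected, and (T2)
follows from Lemma~\ref{lem:myerson}(c).

By (T2), the old charges have increments at most
$\varphi_a(t)\Delta\ell_e(t)\le t\,\Delta\ell_e(t)$. So the new charges are at
least the old ones, and (T3) holds. By the equality in
Lemma~\ref{lem:myerson}(c), the new margin is $\sum_e\E[\varphi_a\ell_e+c_e]$.
This is the old margin plus the old expected utility $\sum_e\E u_e$, and both are
nonnegative. The two new margins are therefore at least $h(\hat\pi)$ and
$\sum_a\E\hat U_a(\varphi_a)$, respectively. One of them is at least $\VS/2$.
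\end{proof}

\subsection{The Profit of a Tariff Mechanism}

Call a plan \emph{modest} if it is $\kappa$ times a sum of entries, at most one
per edge, none of which is above the own entry. By our tie-breaking, the current
plan of the mechanism is always modest.

\begin{lemma}\label{lem:free}
For every edge $e=(a,b)$ there is an event ``$e$ is free'' that is independent of
$t_a$ and has probability at least $3/4$. On this event, every modest admissible
plan remains admissible when $e$ is switched to its own entry.
\end{lemma}

\begin{proof}
Let $Z^{-a}$ be $Z$ without the terms of slot $a$. Let
$\xi=\kappa\sum_{a'\ne a}\chi_{(a',b)}(t_{a'})$. Say that $e$ is free if
\[
\room_a(Z^{-a})\ge\kappa,\qquad\room_b(Z^{-a})\ge\kappa,\qquad\xi\le1-\kappa .
\]
This event does not involve $t_a$. Both rooms have expectation at least
$1-\kappa$, since $Z^{-a}\le Z$. Also $\E\xi\le\kappa$, by (T4). By Markov's
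inequality, each condition fails with probability at most
$\kappa/(1-\kappa)=1/12$.

Suppose that $e$ is free. A switch on $e$ affects three constraints.
\begin{itemize}
\item \emph{The matroid of the owner of $a$.} Without the entries of slot $a$,
her loads are at most $Z^{-a}$. By (T1), all the entries of slot $a$ together add
at most $\kappa$, in coordinate $a$.
\item \emph{The matroid of the owner of $b$.} She has only one slot in this good,
so slot $a$ loads her only through $e$. Without $e$, her loads are at most
$Z^{-a}$. The edge $e$ adds at most $\kappa$, in coordinate $b$.
\item \emph{The contact probability of $b$.} It is at most $\xi+\kappa\le1$.
\end{itemize}
All three constraints hold after the switch.
\end{proof}

\begin{lemma}\label{lem:profit}
\begin{enumerate}
\item[(a)] With zero entry fees, the profit of a tariff mechanism is at least
$\frac34\gamma$ times the margin of its tariff.
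\item[(b)] With the second tariff of Lemma~\ref{lem:clear} and fees
$F_i=\gamma\mu_i/2$, the profit is at least
$\gamma\sum_{i\in X}(\mu_i/4-r_i/\sqrt2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every agent enters. By Lemma~\ref{lem:free} and our tie-breaking, she selects
the own entry on every free edge. Whether an edge $(a,b)$ is free is independent
of $t_a$. All other selections contribute nonnegatively, by (T3).

(b) By (T3), it suffices to count the fees. Let
\[
V_i=\sum_{a\in i}\ind[U_a(t_a)\le r_i]\sum_{e\ni a}u_e(t_a)\,\ind[e\text{ is free}].
\]
By repeated use of Lemma~\ref{lem:free}, agent $i$ can select the own entries on
all her free edges. So she enters whenever $V_i\ge\mu_i/2$.

We have $V_i\le C_i$ and $\E[C_i-V_i]\le\mu_i/4$. By Lemma~\ref{lem:core},
$\E(\mu_i-C_i)^+=\frac12\E|C_i-\mu_i|\le r_i/\sqrt2$. Therefore
\[
\frac{\mu_i}2\Pr\Big[V_i<\frac{\mu_i}2\Big]\le\E(\mu_i-V_i)^+
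\le\frac{r_i}{\sqrt2}+\frac{\mu_i}4 .
\]
Her expected fee is thus at least $\gamma(\mu_i/4-r_i/\sqrt2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each side $X$, consider two mechanisms: the zero-fee mechanism for the tariff
of Lemma~\ref{lem:margin}, and the mechanism of Lemma~\ref{lem:profit}(b). Let
$\Pi^X$ be the larger of their profits. Then
\[
\Mar^X\le\frac{4\Pi^X}{3\gamma},\qquad
\sum_{i\in X}\mu_i\le\frac{4\Pi^X}{\gamma}+2\sqrt2\sum_{i\in X}r_i
\le\frac{4\Pi^X}{\gamma}+3\Mar^X .
\]
Lemmas~\ref{lem:core} and~\ref{lem:margin} give
$h(\pi^X)+\NF^X\le5\Mar^X+4\Pi^X/\gamma$ and $\VS\le\Mar^B+\Mar^S$. By
Theorem~\ref{thm:dual},
\[
\opt\le\sum_X\Big(16\,\Mar^X+\frac{12\,\Pi^X}{\gamma}\Big)
\le\frac{100}{3\gamma}(\Pi^B+\Pi^S)\le3467\,(\Pi^B+\Pi^S).\qedhere
\]
\end{proof}

\section{Transformation from Plans to Trades}\label{sec:transform}

It remains to execute a plan. Each responding agent will choose among her offers
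as she likes, so the broker cannot dictate which ones succeed. Instead, the
broker withholds offers at random before showing them. We choose the withholding
probabilities so that all offers succeed at the same rate.

\begin{proof}[Proof of Theorem~\ref{thm:execute}]
Independently for each responding slot $b$, draw at most one offer, choosing
$o\ni b$ with probability $y_o/4$. Call a drawn offer $(a,b,\theta)$ \emph{live}
if $t_b\ge\theta$. Let $Z$ be the sum of $\ind_a+\ind_b$ over the live offers.
Then $\E Z=\ell(y)/4\in P/4$. Apply Lemma~\ref{lem:room} to every agent, with
parameter $1/4$. Let $P''\subseteq P$ be the product of the resulting polytopes.

Given parameters $\alpha_o\in[1/2,1]$, \emph{show} each drawn offer $o$
independently with probability $\alpha_o$. Visit the responding agents once each,
in a fixed order. Each accepts a set of her shown offers, subject to the
condition that the sum of $\ind_a+\ind_b$ over all accepted offers stays in
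$P''$. The accepted offers therefore form a trade.

On her behalf, we choose a set that maximizes $\sum(t_b-\theta)$ and is
inclusion-maximal among the maximizers. The choice follows a fixed rule that does
not depend on $\alpha$. Such a set contains only live offers. Her options do not
depend on her report, and nothing afterward affects her. So the procedure is
dominant-strategy truthful and ex-post IR.

For an offer $o=(a,b,\theta)$ with $y_o>0$, let $H_o(\alpha)$ be the probability
that it is accepted, given that it is live and shown. We claim that
$H_o(\alpha)\ge1/2$. Let $Z^{-b}$ be $Z$ without the offer drawn at $b$. This
vector is independent of the conditioning. Each of $\room_a(Z^{-b})$ and
$\room_b(Z^{-b})$ has expectation at least $3/4$. Hence both are positive with
probability at least $1/2$.

Suppose that both are positive and that $o$ is rejected. Consider the load of the
accepted offers just after the owner of $b$ has chosen. It is an integral point
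of $P''$, and it is at most $Z^{-b}$. Every rank constraint containing $a$ or $b$
thus has positive slack. These slacks are integers, so they are at least $1$.
Since $a$ and $b$ belong to different agents, $o$ could be added. Its utility is
nonnegative, which contradicts maximality. This proves the claim.

Each $H_o$ is a polynomial in $\alpha$. So the map
$\alpha\mapsto\big(1/(2H_o(\alpha))\big)_o$ is continuous, and it sends the cube
with sides $[1/2,1]$ to itself. By Brouwer's theorem, it has a fixed point. At
that point, $o$ is executed with probability
$(y_o/4)\,q_o\,\alpha_oH_o(\alpha)=q_oy_o/8$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Alaei} S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer
mechanisms to many buyers. FOCS 2011.

\bibitem{BILW} M.~Babaioff, N.~Immorlica, B.~Lucier and S.~M.~Weinberg. A simple
and approximately optimal mechanism for an additive buyer. FOCS 2014.

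\bibitem{BRTW} M.~Babaioff, A.~Rubinstein, X.~Tan and K.~Wang. Approximating
gains-from-trade in matching markets. 2026.

\bibitem{BLWZ} X.~Bei, B.~Li, W.~Wu and S.~Zhou. Second-best gains from trade in
matching markets. arXiv:2609.18724, 2026.

\bibitem{BCWWX} D.~Bergemann, Y.~Cai, K.~Wang, J.~Wu and R.~Xu. Second-best trade
is half efficient in multidimensional markets. arXiv:2611.14489, 2026.

\bibitem{BCWZ} J.~Brustle, Y.~Cai, F.~Wu and M.~Zhao. Approximating gains from
trade in two-sided markets via simple mechanisms. EC 2017.

\bibitem{CDW} Y.~Cai, N.~R.~Devanur and S.~M.~Weinberg. A duality-based unified
approach to Bayesian mechanism design. STOC 2016; arXiv:1812.01577.

\bibitem{CGMZ} Y.~Cai, K.~Goldner, S.~Ma and M.~Zhao. On multi-dimensional gains
from trade maximization. SODA 2021.

\bibitem{CZ17} Y.~Cai and M.~Zhao. Simple mechanisms for subadditive buyers via
duality. STOC 2017.

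\bibitem{CZ19} Y.~Cai and M.~Zhao. Simple mechanisms for profit maximization in
multi-item auctions. EC 2019; arXiv:1906.09305.

\bibitem{CHMS} S.~Chawla, J.~D.~Hartline, D.~Malec and B.~Sivan. Multi-parameter
mechanism design and sequential posted pricing. STOC 2010.

\bibitem{CM} S.~Chawla and J.~B.~Miller. Mechanism design for subadditive agents
via an ex ante relaxation. EC 2016.

\bibitem{CLL} J.~Chen, B.~Li and Y.~Li. Approximately maximizing the broker's
profit in a two-sided market. IJCAI 2019; arXiv:1905.09347.

\bibitem{DGTZ} X.~Deng, P.~Goldberg, B.~Tang and J.~Zhang. Revenue maximization
in a Bayesian double auction market. Theoretical Computer Science, 2014.

\bibitem{DMSW} Y.~Deng, J.~Mao, B.~Sivan and K.~Wang. Approximately efficient
bilateral trade. STOC 2022.

\bibitem{FSZ} M.~Feldman, O.~Svensson and R.~Zenklusen. Online contention
resolution schemes. SODA 2016.

\bibitem{HN} S.~Hart and N.~Nisan. Approximate revenue maximization with multiple
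items. EC 2012.

\bibitem{JW} K.~Jain and C.~A.~Wilkens. eBay's market intermediation problem.
arXiv:1209.5348, 2012.

\bibitem{LY} X.~Li and A.~C.-C.~Yao. On revenue maximization for selling multiple
independently distributed items. PNAS, 2013.

\bibitem{LQRW} Z.~Liu, Y.~Qin, Z.~Ren and Z.~Wang. Second-best bilateral trade is
$1/2$ efficient. arXiv:2606.03849, 2026.

\bibitem{LQW} Z.~Liu, Y.~Qin and Z.~Wang. From bilateral trade to matching
markets: Sharp gains from trade. arXiv:2609.30702, 2026.

\bibitem{Myerson} R.~B.~Myerson. Optimal auction design. Mathematics of
Operations Research, 1981.

\bibitem{MS} R.~B.~Myerson and M.~A.~Satterthwaite. Efficient mechanisms for
bilateral trading. Journal of Economic Theory, 1983.

\bibitem{NYK} R.~Niazadeh, Y.~Yuan and R.~Kleinberg. Simple and near-optimal
mechanisms for market intermediation. arXiv:1409.2597, 2014.

\bibitem{RTZ} Rubinstein, Tan and Zhou, 2026. Gains from trade with one additive
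seller and XOS buyers, as described in~\cite[Section~2]{BCWWX}.

\bibitem{Yao} A.~C.-C.~Yao. An $n$-to-$1$ bidder reduction for multi-item
auctions and its applications. SODA 2015.

\end{thebibliography}

\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app:myerson}

\begin{proof}[Proof of Lemma~\ref{lem:myerson}]
The curve $R_s$ is the upper concave envelope of the origin and the points
$(q_s(\theta),\theta q_s(\theta))$.

(a) Monotonicity follows from concavity. The linear piece of $R_s$ that contains
the interval of $\theta$ has its right end at a vertex $q_s(\theta')$ with
$\theta'\le\theta$. By concavity, its slope is at most
$R_s(q_s(\theta'))/q_s(\theta')=\theta'$.

(b) Among events of a given probability, the left side is largest for the top
quantiles of $t_s$. For that event, the two sides are equal.

(c) Type $t$ gains $\sum_{\theta\le t'}(t-\theta)\Delta x(\theta)$ from reporting
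$t'$. This is maximized at $t'=t$, where it is nonnegative. Moreover,
\[
\E[p_x]=\sum_\theta\Delta x(\theta)\,\theta q_s(\theta)
\le\sum_\theta\Delta x(\theta)\,R_s(q_s(\theta))=\E[\varphi_sx].
\]
If $x$ depends only on $\varphi_s$, then $\Delta x(\theta)>0$ only when
$q_s(\theta)$ is a vertex of $R_s$. In that case the inequality is tight.

(d) Truthfulness makes $x$ nondecreasing on $T'$. Extend it by zero below $T'$.
The IR constraint of the lowest type in $T'$, together with the constraints
between adjacent types, gives $p\le p_x$ on $T'$. Now apply (c).
\end{proof}

\section{Missing Proofs from Section~\ref{sec:general}}\label{app:room}

\begin{proof}[Proof of Lemma~\ref{lem:room}]
We use induction on the size of the ground set $\Omega$. The empty case is
trivial. Let $\rk$ be the rank function of $\MM$. For $K\subseteq\Omega$, put
\[
f_z(K)=\min_{T\supseteq K}\{\rk(T)+z(\Omega\setminus T)\},\qquad f(K)=\E f_Z(K).
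\]
Then $f(\emptyset)\le\E Z(\Omega)\le\kappa\,\rk(\Omega)$ and $f(K)\ge\rk(K)$.

Start from $K=\emptyset$. While some $s\notin K$ has $f(K+s)-f(K)<1-\kappa$, add
it to $K$. Adding an element spanned by $K$ changes neither $f(K)$ nor $\rk(K)$.
Adding any other element raises $\rk(K)$ by one. Hence, at the end,
\[
\rk(K)\le f(K)\le\kappa\,\rk(\Omega)+(1-\kappa)\,\rk(K),
\]
and the second inequality is strict if $\rk(K)>0$. Since $\rk(\Omega)>0$, it
follows that $K\ne\Omega$.

Let $\MM'$ be the direct sum of the contraction $\MM/K$ and the matroid that
induction provides for the restriction $\MM|K$. Its independent sets are
independent in $\MM$. In a direct sum, the room of an element equals its room in
its own summand. So the claim holds for $s\in K$.

Now let $s\notin K$. Take any $T\supseteq K+s$, and any $z'$ in the polytope of
$\MM/K$ with $z'\le z$ on $\Omega\setminus K$. Let $T^*$ attain $f_z(K)$. By
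submodularity,
\begin{align*}
f_z(K+s)&\le\rk(T\cup T^*)+z\big(\Omega\setminus(T\cup T^*)\big)\\
&\le f_z(K)+\rk(T)-\rk(T\cap T^*)-z(T\setminus T^*)\\
&\le f_z(K)+\rk(T)-\rk(K)-z'(T\setminus K).
\end{align*}
The last step uses $\rk(T\cap T^*)-\rk(K)\ge z'\big((T\cap T^*)\setminus K\big)$
and $z'\le z$. Minimizing over $T$ and $z'$ gives
$\room_s(z)\ge f_z(K+s)-f_z(K)$. By the stopping rule, the right side has
expectation at least $1-\kappa$ at $z=Z$.
\end{proof}

\end{document}
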